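\documentclass[12pt]{amsart}

\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lip}[3]{{}_{#1}\langle #2,#3\rangle}

\begin{document}

\title[Restriction, induction and degenerate coactions]
{Duality of restriction and induction for arbitrary subgroups, and degenerate $C^*$-coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\delta$ be a coaction of a locally compact group $G$ on a $C^*$-algebra $A$, and let $N\subset H$ be closed subgroups. Kaliszewski, Quigg and Raeburn proved that Mansfield imprimitivity exchanges restriction and induction when the subgroups are normal, $A\times G/H$ embeds in $M(A\times G)$, and $\delta$ is nondegenerate. We remove the first two hypotheses and prove induction in stages for arbitrary closed subgroups. We then show that the third hypothesis, which has been believed to be automatic, cannot be removed: $SL_3(\R)$ has a degenerate normal coaction on $C[0,1]$ for which the duality fails. We determine exactly which almost connected groups have degenerate full, reduced or normal coactions.
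\end{abstract}

\maketitle

\section{Introduction}

Crossed-product duality exchanges induction of representations with restriction. Echterhoff proved this for actions of abelian groups \cite{Ech}, and versions for nonabelian groups followed \cite{EKR,EKQR}. For a coaction $(A,G,\delta)$ and closed subgroups $N\subset H$, the theorems of Kaliszewski, Quigg and Raeburn \cite[Theorems~3.1 and~4.1]{KQR} give commutative diagrams
\begin{equation}\label{res-ind}
\begin{CD}
\Rep A\times G/N @>>> \Rep A\times G\times_r N\\
@V{\Res}VV @VV{\Ind}V\\
\Rep A\times G/H @>>> \Rep A\times G\times_r H
\end{CD}
\end{equation}
and
\begin{equation}\label{ind-res}
\begin{CD}
\Rep A\times G/N @>>> \Rep A\times G\times_r N\\
@A{\Ind}AA @AA{\Res}A\\
\Rep A\times G/H @>>> \Rep A\times G\times_r H,
\end{CD}
\end{equation}
whose horizontal arrows come from Mansfield's Morita equivalences \cite{Man}. There are three hypotheses:
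\begin{itemize}
\item[(a)] $N$ and $H$ are normal in $G$;
\item[(b)] the canonical map $A\times G/H\to M(A\times G)$ is faithful;
\item[(c)] $\delta$ is nondegenerate.
\end{itemize}
The statement one would like has none of them. We prove it without (a) and (b), and we disprove it without (c).

Later work has weakened (a) and (b). Mansfield's equivalence was extended to arbitrary closed subgroups by an Huef and Raeburn \cite{HR} for reduced crossed products, and by Buss and Echterhoff \cite{BE1,BE2} for all crossed-product norms. An Huef, Kaliszewski, Raeburn and Williams treated maximal coactions and normal subgroups \cite{HKRW1,HKRW2}. They also proved the reduced form of \eqref{res-ind} for arbitrary closed subgroups \cite[Theorem~3.1 and Corollary~3.3]{HKRW3}; for discrete groups see also \cite{EQ}. However, they could define the left arrow of \eqref{ind-res}, and prove induction in stages, only for $N$ normal in $H$ \cite[\S7]{HKRW3}.

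Hypothesis (c) goes back to Landstad \cite{Lan}. It is automatic for amenable groups \cite{Lan,Kat} and for reduced coactions of discrete groups \cite{BS}. Kaliszewski and Quigg \cite{KQ} record the general belief that it is automatic for coactions of every type, and ask whether a coaction with nondegenerate normalization must itself be nondegenerate. We know of no earlier example of a degenerate coaction.

After a preliminary section, we prove \eqref{res-ind} in Section~\ref{res-sec}, for all closed subgroups and any compatible choice of crossed-product norms. In Section~\ref{ind-sec} we construct induction from $G/H$ to $G/N$ for every pair $N\subset H$, and prove \eqref{ind-res} and induction in stages. Since $H/N$ need not have an invariant measure, the bimodule consists of half-densities, as in Mackey's theory, and these are in general unbounded multipliers. Twisted coactions are covered by the same theorems. In Section~\ref{exotic-sec} we choose the norms so that, for every nondegenerate coaction, the algebras attached to normal subgroups are the restricted crossed products $A\times_{\delta|}G/H$ themselves. This removes (b).

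Section~\ref{deg-sec} concerns (c). For reduced crossed products it can be dropped when the subgroups are normal and amenable, but not in general. We construct a normal coaction of $G=SL_3(\R)$ on $A=C[0,1]$ for which $A\times G\times_rG$ is Morita equivalent to $C(\T)$. Here (a) and (b) hold for $H=G$, yet no imprimitivity bimodule can supply the bottom arrows. We also obtain a degenerate reduced coaction of $SL_2(\R)$, and answer the question in \cite{KQ} negatively, even for discrete groups. In Section~\ref{ac-sec} we decide when (c) is automatic for an almost connected group. For full or reduced coactions the group must be amenable. For normal coactions the only obstruction is a noncompact simple factor with property~(T). We do not have such a classification for all locally compact groups.

\section{Preliminaries}

We use left Haar measures and minimal tensor products, and write $\Delta_H$ for the modular function of $H$. Representations are nondegenerate. The regular representation of $G$ is $\lambda$, the universal one is $u$, and the comultiplication of $C^*(G)$ is $\delta_G$. We write $A(G)$ for the Fourier algebra, $B(G)=C^*(G)^*$ and $B_r(G)=C^*_r(G)^*$.

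\subsection*{Coactions}

A \emph{coaction} is an injective nondegenerate homomorphism $\delta\colon A\to M(A\otimes C^*(G))$ such that
\[
\delta(A)(1\otimes C^*(G))\subset A\otimes C^*(G),\qquad
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta .
\]
\emph{Reduced} coactions are defined in the same way with $C_r^*(G)$. For $f\in B(G)$ put $\delta_f=(\id\otimes f)\circ\delta\colon A\to A$. Then $\delta_f\delta_g=\delta_{fg}$, and $\delta_1=\id$ by injectivity. Let
\[
A_0=\clsp\{\delta_f(a):f\in A(G),\ a\in A\}.
\]
The coaction is \emph{nondegenerate} if $A_0=A$, or equivalently if the span of $\delta(A)(1\otimes C^*(G))$ is dense in $A\otimes C^*(G)$ \cite{Kat,Q2}.

With $j_A=(\id\otimes\lambda)\circ\delta$, and $j_G$ the representation of $C_0(G)$ by multiplication operators on $L^2(G)$, put
\[
A\times_rG/H=\clsp\, j_A(A)j_G(C_0(G/H)).
\]
For $H=\{e\}$ this is the crossed product $A\times G$. The dual action $\hat\delta$ is conjugation by the right regular representation. The coaction is \emph{normal} if $j_A$ is injective. In general $j_A(A)$ carries a normal coaction with the same crossed product, the \emph{normalization} of $\delta$ \cite{Q2}.

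\subsection*{Hilbert Modules and Green Induction}

A right-Hilbert $C$--$D$ bimodule induces representations from $D$ to $C$, and a nondegenerate homomorphism $C\to M(D)$ makes $D$ such a bimodule. As in \cite{KQR}, a diagram of representations commutes \emph{in the strong sense} if the corresponding tensor products of bimodules are isomorphic. The reverse of an imprimitivity bimodule $Y$ is $\widetilde Y$.

Let $(B,K,\alpha)$ be an action, and let $N\subset H$ be closed subgroups of $K$. Green's right-Hilbert $B\times H$--$B\times N$ bimodule $X_N^H$ \cite{Gre} is the completion of $C_c(H,B)$, where
\begin{align*}
(f\cdot z)(t)&=\int_Hf(s)\alpha_s(z(s^{-1}t))\Delta_H(s)^{1/2}\,ds,\\
\langle z,w\rangle(n)&=\Delta_N(n)^{-1/2}\int_H\alpha_s\bigl(z(s^{-1})^*w(s^{-1}n)\bigr)\,ds .
\end{align*}
A \emph{compatible family} $\mu$ assigns to each closed $H\subset K$ a quotient $B\times_\mu H$ lying between $B\times H$ and $B\times_rH$, in such a way that induction and restriction give maps
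\[
\Ind\colon\Rep B\times_\mu N\to\Rep B\times_\mu H,\qquad
\Res\colon\Rep B\times_\mu H\to\Rep B\times_\mu N
\]
whenever $N\subset H$. We keep the name $X_N^H$ for the resulting quotient bimodule. The full crossed products form a compatible family, denoted by $u$. So do the reduced ones, by induction in stages and because $\lambda_H|_N$ is quasi-equivalent to $\lambda_N$.

\subsection*{Proper Actions and Imprimitivity}

Suppose further that $K$ acts freely and properly on the right of a locally compact space $P$, and that there is an equivariant nondegenerate homomorphism $C_0(P)\to M(B)$, which we suppress from the notation. We then call $B$ a \emph{weakly proper} $K$-algebra. The main example is $B=A\times G$, with $K=P=G$ and $\alpha=\hat\delta$.

The $*$-algebra $B_c=C_c(P)BC_c(P)$ is a union of $C^*$-subalgebras of $B$, so each of its elements is a product of two others. For $b,c\in B_c$ the function $h\mapsto\alpha_h(b)c$ has compact support. The formula $E_H(b)c=\int_H\alpha_h(b)c\,dh$ defines an $H$-invariant element $E_H(b)\in M(B)$ which multiplies $B_c$ into itself, and $b\mapsto E_H(fbf)$ is norm continuous for each $f\in C_c(P)$. The set $D_H=E_H(B_c)$ is a $*$-algebra.

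\begin{thm}[{\cite{Rie}, \cite[\S2]{BE1}}]\label{imp}
For every closed $H\subset K$, the space $BC_c(P)$ completes to a $B\times_\mu H$--$B^H_\mu$ imprimitivity bimodule $Y_H$, where $B^H_\mu$ is a completion of $D_H$. The algebras $B$ and $D_H$ act by multiplication, and
\begin{gather*}
h\cdot x=\Delta_H(h)^{1/2}\alpha_h(x),\qquad
\langle x,y\rangle_H=E_H(x^*y),\\
\lip Hxy(h)=\Delta_H(h)^{-1/2}x\alpha_h(y^*).
\end{gather*}
The algebra $B^H_r$ is the closure of $D_H$ in $M(B)$.
\end{thm}

The left inner product shows that, for fixed $f\in C_c(P)$, the $Y_H$-norm on $\{x:x=xf\}$ is dominated by a multiple of the norm of $B$. In particular $B_c$ is dense in $Y_H$.

\begin{thm}[{\cite{Q1,HR,KQR2}}]\label{landstad}
\textup{(i)} If $\delta$ is nondegenerate and $B=A\times G$, then $B^H_r=A\times_rG/H$ for every closed subgroup $H$.

\textup{(ii)} If $B$ is weakly proper with $K=P=G$, then $B^G_r$ carries a nondegenerate normal coaction, and the maps of $B^G_r$ and $C_0(G)$ into $M(B)$ identify $B^G_r\times G$ equivariantly with $B$.
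\end{thm}

In the situation of (i), $Y_H$ is Mansfield's bimodule \cite{BE2}.

\section{Restriction for homogeneous spaces and Green induction}\label{res-sec}

In this section and the next, $B$ is a weakly proper $K$-algebra, $\mu$ is a compatible family, and $N\subset H$ are arbitrary closed subgroups of $K$. For $\mu=r$ the following is \cite[Theorem~3.1]{HKRW3}. For other norms the existence of the restriction map is part of the assertion, so we rearrange the computation of \cite{KQR,HKRW3} to produce it.

\begin{thm}\label{res-thm}
Multiplication of $D_N$ by $D_H$ extends to a nondegenerate homomorphism $r\colon B^H_\mu\to M(B^N_\mu)$. If $\Res$ denotes composition with $r$, the diagram
\[
\begin{CD}
\Rep B^N_\mu @>{Y_N}>> \Rep B\times_\mu N\\
@V{\Res}VV @VV{\Ind}V\\
\Rep B^H_\mu @>>{Y_H}> \Rep B\times_\mu H
\end{CD}
\]
commutes in the strong sense.
\end{thm}

\begin{proof}
For $x\in B_c$ and $z\in C_c(H,B)$ put
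\[
\theta(x,z)=\int_H\alpha_s\bigl(z(s^{-1})^*x\bigr)\,ds\in BC_c(P).
\]
In $\widetilde Y_H\otimes_{B\times_\mu H}X_N^H$ we have
\begin{align*}
\langle\tilde x\otimes z,&\,\tilde y\otimes w\rangle(n)
=\bigl\langle z,\lip Hxy\cdot w\bigr\rangle(n)\\
&=\Delta_N(n)^{-1/2}\int_H\!\int_H\alpha_s\bigl(z(s^{-1})^*x\bigr)
\alpha_{st}\bigl(y^*w(t^{-1}s^{-1}n)\bigr)\,dt\,ds\\
&=\Delta_N(n)^{-1/2}\theta(x,z)\,\alpha_n\bigl(\theta(y,w)^*\bigr),
\end{align*}
where the last step replaces $t$ by $s^{-1}nt$. So $\tilde x\otimes z\mapsto\theta(x,z)^\sim$ is a map into $\widetilde Y_N$ preserving inner products.

If $z(s)=g(s^{-1})\alpha_s(b^*)$ with $g\in C_c(H)$ and $b\in B$, then $\theta(x,z)=b\int_Hg(s)\alpha_s(x)\,ds$. This tends to $bx$ in $Y_N$ as $g$ runs through an approximate identity. The range is therefore dense, and
\begin{equation}\label{theta}
\widetilde Y_H\otimes_{B\times_\mu H}X_N^H\cong\widetilde Y_N
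\end{equation}
as Hilbert $B\times_\mu N$-modules.

The left side of \eqref{theta} carries a nondegenerate action of $B^H_\mu$, which gives a homomorphism $r$ into $M(\K(\widetilde Y_N))=M(B^N_\mu)$. For $m\in D_H$ we have $\theta(xm^*,z)=\theta(x,z)m^*$, since $m$ is $H$-invariant. Hence $r(m)d=md$ for $d\in D_N$. Tensoring \eqref{theta} with $Y_H$ on the left and $Y_N$ on the right gives
$X_N^H\otimes_{B\times_\mu N}Y_N\cong Y_H\otimes_{B^H_\mu}B^N_\mu$.
\end{proof}

\section{Induction for homogeneous spaces and Green restriction}\label{ind-sec}

Mansfield's inner product is an integral over $H/N$. To make sense of it for all pairs of subgroups, define a character of $N$ by
\[
\kappa(n)=\kappa_{N,H}(n)=\bigl(\Delta_H(n)/\Delta_N(n)\bigr)^{1/2}.
\]
For $b\in B_c$ let
\[
T(b)=T_{N,H}(b)=\int_N\kappa(n)\alpha_n(b)\,dn .
\]
This is a double centralizer of the algebra $B_c$: one multiplies by $c\in B_c$ under the integral sign. Identities between such integrals are checked after multiplying on both sides by elements of $B_c$. All integrands are then continuous with compact support, so Fubini's theorem applies.

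Put $D_{N,H}=T(B_c)$. Every $\eta\in D_{N,H}$ satisfies
\begin{equation}\label{density}
\alpha_n(\eta)=\kappa(n)^{-1}\eta\qquad(n\in N),
\end{equation}
so a nonzero $\eta$ is unbounded unless $\kappa=1$. We have $dT(b)m=T(dbm)$ for $d\in D_N$ and $m\in D_H$, so $D_{N,H}$ is a $D_N$--$D_H$ bimodule under multiplication.

\begin{thm}\label{ind-thm}
The formula
\begin{equation}\label{ip}
\langle T(a),\eta\rangle=E_H(a^*\eta)\qquad(a\in B_c,\ \eta\in D_{N,H})
\end{equation}
defines a $B^H_\mu$-valued pre-inner product, for which $D_{N,H}$ completes to a right-Hilbert $B^N_\mu$--$B^H_\mu$ bimodule $Y_{N,H}$. Multiplication gives an isomorphism
\begin{equation}\label{mult}
Y_N\otimes_{B^N_\mu}Y_{N,H}\cong Y_H
\end{equation}
of right-Hilbert $B\times_\mu N$--$B^H_\mu$ bimodules. Thus, if $\Ind$ denotes induction via $Y_{N,H}$, the diagram
\[
\begin{CD}
\Rep B^N_\mu @>{Y_N}>> \Rep B\times_\mu N\\
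@A{\Ind}AA @AA{\Res}A\\
\Rep B^H_\mu @>>{Y_H}> \Rep B\times_\mu H
\end{CD}
\]
commutes in the strong sense.
\end{thm}

\begin{proof}
Let $a,b\in B_c$. Replacing $h$ by $hn^{-1}$, and then $n$ by $n^{-1}$, gives
\begin{align*}
E_H(a^*T(b))&=\int_N\!\int_H\kappa(n)\alpha_h(a^*)\alpha_{hn}(b)\,dh\,dn\\
&=\int_N\!\int_H\kappa(n)\Delta_H(n)^{-1}\alpha_{hn^{-1}}(a^*)\alpha_h(b)\,dh\,dn\\
&=\int_N\!\int_H\frac{\Delta_H(n)}{\kappa(n)\Delta_N(n)}\,\alpha_{hn}(a^*)\alpha_h(b)\,dh\,dn\\
&=E_H(T(a)^*b).
\end{align*}
So \eqref{ip} depends only on $T(a)$, and it is Hermitian.

Let $B\times_\mu N$ act on $Y_H$ by restriction. Then $n\in N$ acts as $\Delta_H(n)^{1/2}\alpha_n$, so for $x,z,w\in B_c$,
\begin{equation}\label{key}
\lip Nxz\cdot w=\int_N\Delta_N(n)^{-1/2}x\alpha_n(z^*)\,\Delta_H(n)^{1/2}\alpha_n(w)\,dn=xT(z^*w).
\end{equation}
In $\widetilde Y_N\otimes_{B\times_\mu N}Y_H$ it follows that
\[
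\langle\tilde x\otimes y,\tilde z\otimes w\rangle
=E_H\bigl(y^*xT(z^*w)\bigr)=\langle T(x^*y),T(z^*w)\rangle .
\]
The map $\tilde x\otimes y\mapsto T(x^*y)$ is onto $D_{N,H}$, because every element of $B_c$ is a product. It intertwines the actions of $D_N$ and $D_H$, because $d\cdot\tilde x=(xd^*)^\sim$. Hence \eqref{ip} is positive, both actions extend to the completions, and
\begin{equation}\label{factor}
\widetilde Y_N\otimes_{B\times_\mu N}Y_H\cong Y_{N,H}.
\end{equation}
Tensor \eqref{factor} with $Y_N$ on the left. The canonical isomorphism of $Y_N\otimes\widetilde Y_N\otimes Y_H$ onto $Y_H$ sends $x\otimes\tilde z\otimes w$ to $\lip Nxz\cdot w$. By \eqref{key}, it becomes the map $x\otimes\eta\mapsto x\eta$. This proves \eqref{mult}.
\end{proof}

\begin{rem}\label{mansfield}
If $N$ is normal in $H$, then $\kappa=1$ and $D_{N,H}=D_N$. With the usual normalization of Haar measures, \eqref{ip} becomes
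\[
\langle\xi,\eta\rangle=\int_{H/N}\alpha_h(\xi^*\eta)\,d(hN).
\]
This is the inner product used in \cite{Man,KQR,HKRW3}. Note also that $Y_{\{e\},H}$ is $Y_H$, viewed as a right-Hilbert $B$--$B^H_\mu$ bimodule.
\end{rem}

\begin{cor}[Induction in stages]\label{stages}
For arbitrary closed subgroups $L\subset N\subset H$ of $K$, multiplication gives an isomorphism
\[
Y_{L,N}\otimes_{B^N_\mu}Y_{N,H}\cong Y_{L,H}
\]
of right-Hilbert $B^L_\mu$--$B^H_\mu$ bimodules.
\end{cor}

\begin{proof}
By \eqref{factor} and \eqref{mult},
\[
Y_{L,N}\otimes Y_{N,H}\cong\widetilde Y_L\otimes Y_N\otimes Y_{N,H}
\cong\widetilde Y_L\otimes Y_H\cong Y_{L,H}.
\]
The composition sends $T_{L,N}(x^*y)\otimes\eta$ to $T_{L,H}(x^*y\eta)$. This equals $T_{L,N}(x^*y)\eta$, by \eqref{density} and the identity $\kappa_{L,H}=\kappa_{L,N}\kappa_{N,H}$ on $L$.
\end{proof}

For a twisted coaction $(A,G,G/K,\delta,\tau)$ in the sense of \cite{PR}, let $q$ be the quotient map of $A\times G$ onto the twisted crossed product $A\times_{G/K}G$. For $H\subset K$ put $A\times_{G/K,r}G/H=q(A\times_rG/H)$.

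\begin{cor}\label{coaction-cor}
Let $\delta$ be a nondegenerate coaction. For all closed subgroups $N\subset H$ of $G$, diagrams \eqref{res-ind} and \eqref{ind-res} commute in the strong sense, with $A\times_rG/N$ and $A\times_rG/H$ on the left, and induction in stages holds. If $\delta$ is twisted over $G/K$ and $H\subset K$, the same is true for $A\times_{G/K}G$ and the algebras $A\times_{G/K,r}G/N$ and $A\times_{G/K,r}G/H$.
\end{cor}

\begin{proof}
For the first assertion take $B=A\times G$ and $\mu=r$, and use Theorem~\ref{landstad}(i). For the second take $B=A\times_{G/K}G$, with the dual action of $K$ and $P=G$. The map $q$ is $K$-equivariant, carries $(A\times G)_c$ onto $B_c$, and commutes with $E_H$. Hence $B^H_r=q(A\times_rG/H)$.
\end{proof}

\section{Restricted crossed products}\label{exotic-sec}

Let $\delta$ be a nondegenerate coaction and $B=A\times G$. For normal $H$, the algebra $A\times_rG/H$ is the image in $M(B)$ of the crossed product $A\times_{\delta|}G/H$ by the restricted coaction, and it can be a proper quotient. Hypothesis (b) excludes this. We now allow it, by changing the norms on the other side of the diagrams.

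\begin{thm}\label{exotic-thm}
For every nondegenerate coaction $\delta$ there is a compatible family $\mu$ such that
\[
B^H_\mu\cong A\times_{\delta|}G/H
\]
for every closed normal subgroup $H$. For normal $N\subset H$, the map $\Res$ of Theorem~\textup{\ref{res-thm}} is restriction of covariant representations. Thus \eqref{res-ind} and \eqref{ind-res} commute in the strong sense without hypothesis \textup{(b)}, once $\times_r$ is replaced by $\times_\mu$.
\end{thm}

\begin{proof}
If $\sigma=(\pi,U)$ is a covariant representation of $(B,H)$ and $V$ is a unitary representation of $H$, write $\sigma\otimes V=(\pi\otimes1,U\otimes V)$. This operation preserves weak containment in each variable, as does induction. We shall use the standard equivalences (see \cite{Gre,Ech2})
\begin{equation}\label{tensor}
\begin{aligned}
(\Ind_N^H\sigma)\otimes V&\cong\Ind_N^H(\sigma\otimes V|_N),\\
\Ind_N^H(\sigma|_N\otimes W)&\cong\sigma\otimes\Ind_N^HW,
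\end{aligned}
\end{equation}
where $\sigma$ is a representation of $B\times N$ in the first line and of $B\times H$ in the second.

Let $J$ be the kernel of the canonical surjection $B\times G\to A\otimes\K(L^2(G))$. We need three known facts.
\begin{enumerate}
\item Regular representations of $B\times G$ annihilate $J$, and the dual coaction passes to $(B\times G)/J$ \cite{EKQ}. So if $\sigma$ annihilates $J$, then so does $\sigma\otimes V$.
\item The algebra $A^m=B^G_u$ carries the maximalization $\delta^m$ of $\delta$. Under $Y_G$, the ideal $J$ corresponds to the kernel $I$ of the equivariant surjection $A^m\to A$ \cite[\S4]{BE1}.
\item For normal $H$, the multiplication maps of $A^m$ and $C_0(G/H)$ into $M(B^H_u)$ identify $A^m\times_{\delta^m|}G/H$ with $B^H_u$ \cite[\S\S3--4]{BE2}.
\end{enumerate}

Call a representation $\sigma$ of $B\times H$ \emph{admissible} if $\Ind_H^G(\sigma\otimes V)$ annihilates $J$ for every unitary representation $V$ of $H$. Admissibility is preserved by direct sums and weak containment. The admissible representations are therefore exactly those of a quotient $B\times_\mu H$.

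By \eqref{tensor} and Green's induction in stages,
\begin{align*}
\Ind_H^G\bigl((\Ind_N^H\sigma)\otimes V\bigr)&\cong\Ind_N^G(\sigma\otimes V|_N),\\
\Ind_N^G(\sigma|_N\otimes W)&\cong\Ind_H^G(\sigma\otimes\Ind_N^HW).
\end{align*}
So induction and restriction preserve admissibility. By (1), every representation of $B$ is admissible for the trivial subgroup, and hence all regular representations are admissible. Thus $\mu$ is a compatible family.

Now let $H$ be normal. We claim that $\sigma$ is admissible as soon as $\Ind_H^G\sigma$ annihilates $J$. Given $V$, put $V'=\Ind_H^GV$. By normality $V$ is weakly contained in $V'|_H$. So $\Ind_H^G(\sigma\otimes V)$ is weakly contained in $(\Ind_H^G\sigma)\otimes V'$, which annihilates $J$ by (1). This proves the claim.

By (3), $\sigma$ corresponds under $Y_H$ to a covariant representation $(\pi,\nu)$ of $(A^m,G/H,\delta^m|)$. By Theorem~\ref{res-thm} for full crossed products, $\Ind_H^G\sigma$ corresponds under $Y_G$ to $\pi$. By (2) and the claim, $\sigma$ is admissible if and only if $\pi(I)=0$, that is, if and only if $(\pi,\nu)$ comes from a covariant representation of $(A,G/H,\delta|)$. Hence $B^H_\mu$ and $A\times_{\delta|}G/H$ are the same quotient of $B^H_u$. Finally, $r$ is given by multiplication, so it is compatible with the canonical maps of $A$ and $C_0(G/H)$.
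\end{proof}

Hypothesis (b) says precisely that $B^H_\mu=B^H_r$, or equivalently that $B\times_\mu H=B\times_rH$. In view of Remark~\ref{mansfield}, we recover the theorems of \cite{KQR} in that case.

\section{Degenerate coactions}\label{deg-sec}

We now drop the assumption of nondegeneracy. The algebra $B=A\times G$ is still weakly proper, so Sections~\ref{res-sec} and~\ref{ind-sec} still apply to it. What has to be decided is whether $B^H_r$ is $A\times_rG/H$.

Let $M_0A(G)$ be the space of completely bounded multipliers of $A(G)$. For $f\in M_0A(G)$, let $m_f$ be the normal map on the group von Neumann algebra $VN(G)$ with $m_f(\lambda_s)=f(s)\lambda_s$. Slicing by elements of $A(G)$ shows that
\begin{equation}\label{multiplier}
(\id\otimes m_f)(j_A(a))=j_A(\delta_f(a))\qquad(f\in B(G)).
\end{equation}

\begin{lem}\label{slices}
For every coaction, $\delta_f(A)\subset A_0$ for all $f\in B_r(G)$. If $\delta$ is normal, the same holds for all $f\in B(G)$ in the closure of $B_r(G)$ in $M_0A(G)$.
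\end{lem}

\begin{proof}
Factor $f\in B_r(G)$ as $f(y)=f'(yz)$, with $f'\in B_r(G)$ and $z\in C^*(G)$. Choose a bounded net $f_i\in A(G)$ tending weak* to $f'$. Since $\delta(a)(1\otimes z)\in A\otimes C^*(G)$, the elements $(\id\otimes f_i)(\delta(a)(1\otimes z))$ of $A_0$ converge in norm to $\delta_f(a)$. If $\delta$ is normal, \eqref{multiplier} gives $\|\delta_f\|\le\|f\|_{M_0A(G)}$, and the second assertion follows.
\end{proof}

\begin{prop}\label{core}
For every coaction and every closed subgroup $H$,
\[
B^H_r=\clsp\, j_A(A_0)j_G(C_0(G/H)).
\]
This equals $A\times_rG/H$ for all $H$ if and only if the normalization of $\delta$ is nondegenerate. It equals $A\times_rG/H$ for every $\delta$ if $H$ is normal and amenable.
\end{prop}

\begin{proof}
We use the averaging formula which underlies Landstad duality \cite{Q1}. For $g\in C_c(G)$ define a bounded operator $V_g\colon L^2(G)\to L^2(G\times G)$ by $(V_g\xi)(s,t)=g(st)\xi(s)$. Let $f,g\in C_c(G)$, and put $\omega(s)=\langle\lambda_sg,f\rangle$. Then $V_f^*(x\otimes1)V_g=m_\omega(x)$ for $x=\lambda_s$, and hence for all $x\in VN(G)$. Since $j_A(a)$ is $\hat\delta$-invariant, this and \eqref{multiplier} give
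\begin{align*}
E_G\bigl(j_G(\bar f)j_A(a)j_G(g)\bigr)
&=(1\otimes V_f)^*(j_A(a)\otimes1)(1\otimes V_g)\\
&=j_A(\delta_\omega(a)).
\end{align*}
The functions $\omega$ span a dense subspace of $A(G)$. Each element of $B_c$ is a norm limit of sums of elements $j_G(\bar f)j_A(a)j_G(g)$, with all supports in one compact set. So $B^G_r$ is the closure of $j_A(A_0)$. The formula for $B^H_r$ now follows from both parts of Theorem~\ref{landstad}. The normalization is nondegenerate exactly when $j_A(A_0)$ is dense in $j_A(A)$, and the second assertion follows.

Suppose $H$ is normal and amenable. Let $U$ be the regular representation of $G/H$, viewed as a representation of $G$, and let $\K=\K(L^2(G/H))$. The coefficients of $U$ lie in $B_r(G)$. Let $W\in M(B\otimes\K)$ be the image under $j_G\otimes\id$ of the function $s\mapsto U_s$. Covariance of $(j_A,j_G)$ gives, for $k\in\K$,
\[
(1\otimes k)W(j_A(a)\otimes1)=(j_A\otimes\id)\bigl((1\otimes k)(\id\otimes U)(\delta(a))\bigr)\,W .
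\]
The element $(1\otimes k)(\id\otimes U)(\delta(a))$ lies in $A\otimes\K$. Its matrix entries lie in $A_0$ by Lemma~\ref{slices}, so it lies in $A_0\otimes\K$. Slicing by $\K^*$ shows that $j_G(f)j_A(a)\in B^H_r$ for all $f\in A(G/H)$. Taking adjoints and limits completes the proof.
\end{proof}

Thus the first part of Corollary~\ref{coaction-cor} holds for every coaction when $N$ and $H$ are normal and amenable. The next theorem shows that it does not hold in general. Simple Lie groups may have infinite centre.

\begin{thm}\label{counter}
Let $S$ be a connected noncompact simple Lie group, and let $\iota\colon S\to G$ be a nontrivial continuous homomorphism.
\begin{itemize}
\item[(i)] If $S$ has property \textup{(T)}, then $G$ has a degenerate normal coaction on $A=C[0,1]$ such that $A\times G\times_rG$ is Morita equivalent to $C(\T)$. No crossed product between $A\times G\times G$ and $A\times G\times_rG$ is Morita equivalent to $A$.
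\item[(ii)] If the closure of $\iota(S)$ is not amenable, then $G$ has a degenerate reduced coaction on $C[0,1]$.
\end{itemize}
\end{thm}

For example, (i) applies to $G=S=SL_3(\R)$ and (ii) to $G=S=SL_2(\R)$. In (i), hypotheses (a) and (b) hold for $H=G$, and $A\times G/G=A$. So the theorems of \cite{KQR} are false without (c).

We need three lemmas. Let $A=C[0,1]$ and $w(t)=e^{2\pi it}$, and identify $C(\T)$ with $C^*(w)=\{f\in A:f(0)=f(1)\}$.

\begin{lem}\label{calculus}
Let $C$ be a nonzero $C^*$-algebra, and let $v\in M(C)$ be a unitary which has no eigenvector in any representation of $C$. Then there is a unique unital homomorphism $\varepsilon\colon A\to M(A\otimes C)$ with $\varepsilon(w)=w\otimes v$. It is injective, and its range lies in $M(C(\T)\otimes C)$.
\end{lem}

\begin{proof}
Functional calculus defines $\varepsilon\colon C(\T)\to M(C(\T)\otimes C)$. We claim that its restriction to $C_0(0,1)=C^*(w-1)$ is nondegenerate. If not, the closed left ideal generated by $(C(\T)\otimes C)(w\otimes v-1)$ is proper, so it lies in the left kernel of a pure state. The GNS representation of this state has the form $\operatorname{ev}_t\otimes\pi$, and its cyclic vector satisfies $w(t)\pi(v)\xi=\xi$. This contradicts the hypothesis.

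So $\varepsilon$ extends from $C_0(0,1)$ to $M(C_0(0,1))\supset A$, with values in $M(C(\T)\otimes C)\subset M(A\otimes C)$, and the extension agrees with $\varepsilon$ on $C(\T)$. It is unique because $C_0(0,1)$ is an ideal of $A$ acting nondegenerately on $A\otimes C$. The spectrum of $w\otimes v$ is invariant under rotations, so it is $\T$. Hence $\varepsilon$ is injective on the essential ideal $C_0(0,1)$, and therefore on $A$.
\end{proof}

The second lemma is the classical Mautner phenomenon.

\begin{lem}\label{mautner}
There is $s\in S$ such that, in every unitary representation $\pi$ of $S$, every eigenvector of $\pi(s)$ is fixed by $S$. In particular, all finite-dimensional unitary representations of $S$ are trivial.
\end{lem}

\begin{proof}
Let $s=\exp X$, where $X\ne0$ lies in the noncompact part of a Cartan decomposition. Then $\operatorname{ad}X$ is nonzero and diagonalizable over $\R$. Its eigenvectors with nonzero eigenvalue generate a subalgebra normalized by $\ker\operatorname{ad}X$. This subalgebra is a nonzero ideal, so the exponentials of these eigenvectors generate $S$. For each such exponential $g$ we have $s^{-n}gs^n\to e$, either as $n\to\infty$ or as $n\to-\infty$. If $\xi$ is an eigenvector of $\pi(s)$, then
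$\|\pi(g)\xi-\xi\|=\|\pi(s^{-n}gs^n)\xi-\xi\|\to0$.
\end{proof}

If a group $\Gamma$ has property (T), there is a central projection $p\in C^*(\Gamma)$, the \emph{Kazhdan projection}, whose image in every representation is the projection onto the fixed vectors \cite{AW}.

\begin{lem}\label{grouplike}
If $\Gamma$ has property \textup{(T)} and all its finite-dimensional unitary representations are trivial, then $\delta_\Gamma(p)=p\otimes p$.
\end{lem}

\begin{proof}
Let $\pi$ be a faithful representation of $C^*(\Gamma)$. Then $\delta_\Gamma(p)$ acts as the projection onto the fixed vectors of $\pi\otimes\pi$. Such a vector is a Hilbert--Schmidt operator $k$ intertwining $\bar\pi$ and $\pi$. The eigenspaces of $k^*k$ and $kk^*$ for nonzero eigenvalues are finite-dimensional and invariant, so they consist of fixed vectors. Hence $k$ is in the range of $p\otimes p$. The reverse inclusion is clear.
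\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{counter}}]
Fix $s$ as in Lemma~\ref{mautner}.

(i) Let $p\in C^*(S)$ be the Kazhdan projection. Representations of $C=(1-p)C^*(S)$ have no fixed vectors, so Lemma~\ref{calculus} applies to $v=(1-p)u_s$. With $\varepsilon$ as in that lemma, define
\[
\gamma(f)=f\otimes p+\varepsilon(f)\in M(A\otimes C^*(S))\qquad(f\in A).
\]
This is an injective unital homomorphism with $\gamma(w)=w\otimes u_s$. Since $A$ is unital, $\gamma(A)(1\otimes C^*(S))\subset A\otimes C^*(S)$.

We check the coaction identity separately on the ranges of the central projections $1\otimes p\otimes p$ and $1-1\otimes p\otimes p$. By Lemma~\ref{grouplike}, both $(\gamma\otimes\id)\circ\gamma$ and $(\id\otimes\delta_S)\circ\gamma$ send $f$ to $f\otimes p\otimes p$ on the first. For the second, put
\[
C'=(1-p\otimes p)\bigl(C^*(S)\otimes C^*(S)\bigr).
\]
A representation of $C'$, composed with $\delta_S$, is a representation of $S$ annihilating $p$. So $u_s\otimes u_s$ has no eigenvector in it. Both homomorphisms send $w$ to $w\otimes u_s\otimes u_s$, so they agree in $M(A\otimes C')$ by the uniqueness in Lemma~\ref{calculus}. Thus $\gamma$ is a coaction of $S$.

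Put $\delta=(\id\otimes\iota)\circ\gamma$, where $\iota$ is integrated to a nondegenerate homomorphism $C^*(S)\to M(C^*(G))$. The map $j_A=(\id\otimes\lambda)\circ\delta$ sends $w$ to $w\otimes\lambda_{\iota(s)}$, which has spectrum $\T$. As in Lemma~\ref{calculus}, $j_A$ is injective. Hence $\delta$ is a normal coaction of $G$.

The closure of $\iota(S)$ is not compact, by Lemma~\ref{mautner} and the Peter--Weyl theorem. So $\lambda\circ\iota$ has no nonzero fixed vector, and it annihilates $p$. Therefore $j_A(A)\subset M(C(\T)\otimes C_r^*(G))$, and $A_0\subset C(\T)$. Since $\delta_f(w^n)=f(\iota(s)^n)w^n$, in fact $A_0=C(\T)$. So $\delta$ is degenerate.

By Proposition~\ref{core} and Theorem~\ref{imp}, $A\times G\times_rG$ is Morita equivalent to $C(\T)$. Any $C^*$-algebra which has $A\times G\times_rG$ as a quotient thus has a circle in its spectrum, and is not Morita equivalent to $C[0,1]$.

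(ii) Let $C=C_r^*(G)$ and $v=\lambda_{\iota(s)}$, and let $M$ be the closure of $\iota(S)$. An eigenvector of $v$ in a representation of $C$ would be fixed by $M$. The restriction of that representation to $M$ is weakly contained in $\lambda_M$, so $M$ would be amenable. Hence Lemma~\ref{calculus} gives $\varepsilon\colon A\to M(A\otimes C)$.

The unitary $v\otimes v$ is the image of $v$ under the comultiplication of $C$, so it has no eigenvector in any representation of $C\otimes C$. The uniqueness in Lemma~\ref{calculus} now gives the coaction identity. Thus $\varepsilon$ is a reduced coaction, and all its slices lie in $C(\T)\ne A$.
\end{proof}

Lemma~\ref{grouplike} also settles the question of \cite{KQ}.

\begin{cor}\label{discrete}
There are a countable discrete group $\Gamma$ and a degenerate coaction of $\Gamma$ on $\C^2$ whose normalization is nondegenerate.
\end{cor}

\begin{proof}
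Let $\Gamma$ be an infinite, finitely generated simple group with property (T) \cite{CR}. Finitely generated linear groups are residually finite, so all finite-dimensional unitary representations of $\Gamma$ are trivial. By Lemma~\ref{grouplike}, $\delta_\Gamma$ restricts to a coaction on $A=\C1+\C p$. Since $\lambda(p)=0$, we have $A_0=\C1$, and the normalization is the trivial coaction on $\C$.
\end{proof}

\section{Almost connected groups}\label{ac-sec}

Let $G$ be almost connected, let $R$ be its largest closed amenable normal subgroup, and let $q\colon G\to Q=G/R$ be the quotient map. By the Gleason--Yamabe theorem, $Q$ is a Lie group with finitely many components. Its identity component $Q_0$ is a product $S_1\times\dots\times S_k$ of noncompact simple Lie groups with trivial centre, and $k=0$ if and only if $G$ is amenable.

\begin{thm}\label{classification}
Let $G$ be an almost connected locally compact group.
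\begin{itemize}
\item[(i)] Every normal coaction of $G$ is nondegenerate if and only if each $S_i$ is locally isomorphic to some $SO(n,1)$ or $SU(n,1)$. This is also exactly when the reduced forms of \eqref{res-ind} and \eqref{ind-res} hold, with Morita equivalences as horizontal arrows, for all coactions of $G$ and all closed $N\subset H$.
\item[(ii)] Every coaction of $G$ is nondegenerate if and only if $G$ is amenable. The same is true for reduced coactions.
\end{itemize}
\end{thm}

\begin{proof}
We first lift the simple factors. By Iwasawa's local splitting theorem \cite{HM}, there is an open continuous homomorphism $F\times L\to G$, where $L$ is a simply connected Lie group and $F$ is a compact group with image in any prescribed neighbourhood of $e$. Since $Q$ has no small subgroups, we may take $F$ to have trivial image in $Q$. Then $L\to Q$ is open. By Levi's theorem there are continuous homomorphisms $\iota_i\colon\widetilde S_i\to G$, defined on the universal covers, such that $q\circ\iota_i$ is the covering of $S_i$.

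(i) If $S_i$ is not locally isomorphic to any $SO(n,1)$ or $SU(n,1)$, then $\widetilde S_i$ has property (T) \cite[Theorem~3.5.4]{BHV}. By Theorem~\ref{counter}(i), both properties in (i) fail.

Conversely, let $S$ be one of the $S_i$, and suppose it is of one of these two types. Parametrize its spherical functions $\varphi_z$ so that $\varphi_\rho=1$, where $\rho>0$, and so that imaginary $z$ give the unitary principal series. Then $\varphi_z\in B_r(S)$ for imaginary $z$. For $0\le t\le\rho$ the function $\varphi_t$ is positive definite \cite{Kos}, and $\varphi_t\to1$ uniformly on compact sets as $t\to\rho$. Moreover, $z\mapsto\varphi_z$ is a holomorphic map of the strip $|\operatorname{Re}z|<\rho$ into $M_0A(S)$ (\cite[\S3]{DH}, \cite[Theorem~4.3]{CH}). Modulo the closure of $B_r(S)$ this map vanishes on the imaginary axis, and hence everywhere. So $\varphi_t$ lies in that closure for $0\le t<\rho$.

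Take products of these functions over the factors of $Q_0$, extend them by zero to $Q$, and compose with $q$. These operations preserve positive definiteness and are continuous for the $M_0A$-norms. They also preserve membership of $B_r$, the last one because $R$ is amenable. We obtain normalized positive definite functions $\phi_n$ on $G$, in the $M_0A(G)$-closure of $B_r(G)$, which converge uniformly on compact sets to the indicator function of $G_1=q^{-1}(Q_0)$.

Let $g_1,\dots,g_l$ represent $G/G_1$, and put $\psi_n(g)=\sum_j\phi_n(g_j^{-1}g)$. The $\psi_n$ lie in the same closure, are bounded in $B(G)$, and tend weak* to $1$. Fix a nonnegative $z\in C_c(G_1)$ with integral $1$. Then $\phi_n((1-z)^*(1-z))\to0$. By the Cauchy--Schwarz inequality, the functionals $y\mapsto\psi_n(y(1-z))$ tend to $0$ in norm.

Now let $\delta$ be a normal coaction and $a\in A$. Since $\delta(a)(1\otimes z)\in A\otimes C^*(G)$, we have, in norm,
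\[
\lim_n\delta_{\psi_n}(a)=\lim_n(\id\otimes\psi_n)\bigl(\delta(a)(1\otimes z)\bigr)=\delta_1(a)=a .
\]
By Lemma~\ref{slices}, $a\in A_0$. So every normal coaction is nondegenerate. For an arbitrary coaction, apply this to its normalization. Proposition~\ref{core} and Theorems~\ref{res-thm} and~\ref{ind-thm} then give the two diagrams.

(ii) If $G$ is amenable, full and reduced coactions coincide and $1\in B_r(G)$. Lemma~\ref{slices} then gives the known result of \cite{Lan,Kat}.

Suppose $G$ is not amenable. The closure of $\iota_1(\widetilde S_1)$ maps onto $S_1$, so it is not amenable, and Theorem~\ref{counter}(ii) gives a degenerate reduced coaction. For a full one, let $I\ne0$ be the kernel of $\lambda$ in $C^*(G)$. By Fell's absorption principle, $(\lambda\otimes\id)\circ\delta_G$ and $(\id\otimes\lambda)\circ\delta_G$ both vanish on $I$. Since $G$ is almost connected, $C^*(G)$ is nuclear (\cite{Con}, \cite{Pat}). So the kernel of $\lambda\otimes\id$ on $C^*(G)\otimes C^*(G)$ is $I\otimes C^*(G)$, and
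\[
\delta_G(I)(1\otimes C^*(G))\subset I\otimes C^*(G).
\]
Hence $\delta_G$ restricts to a coaction on $A=I+\C1\subset M(C^*(G))$. As $(\id\otimes\lambda)\circ\delta_G$ vanishes on $I$, we have $A_0=\C1\ne A$.
\end{proof}

For instance, $SL_2(\R)$ has degenerate full and reduced coactions but no degenerate normal one. Its degenerate reduced coactions are therefore not reductions of full coactions.

\end{document}
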